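\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fin}{\mathrm{Fin}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
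\numberwithin{equation}{section}

\begin{document}

\title{Ideal equal Baire classes and ranks of pairs of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Borel ideal $\I$ and any ideal $\J$ we characterize, by three ordinal ranks, the position of the $(\I,\J)$-equal Baire classes of all countable orders relative to the classical hierarchies on zero-dimensional separable metrizable spaces. The upper bounds hold on all perfectly normal spaces. This extends and corrects a theorem of Kwela and Staniszewski. We also answer their question about the third c-type.
\end{abstract}

\maketitle

\section{Introduction}

Debs and Saint Raymond (see \cite{DSR}) attached a countable rank to every analytic ideal. They proved that on zero-dimensional Polish spaces the ideal pointwise limits of continuous functions form exactly the Borel class given by this rank. Borel ideals giving the first Baire class were described independently by Laczkovich and Rec{\l}aw (see \cite{LR}). Ideal equal Baire classes were studied by Filip\'ow and Szuca (see \cite{FS}) and then by Kwela and Staniszewski (see \cite{KS}), who divided the pairs $(\I,\J)$ with $\I$ coanalytic into three c-types. According to \cite[Theorem 5.12]{KS}, for finite $n$ the $n$-th $(\I,\J)$-equal Baire class is, depending on the c-type, the $n$-th equal Baire class, the $n$-th Baire class, or a superset of the $(n+1)$-st equal Baire class. The last case was left open. In \cite[Problem 1]{KS} it is asked whether the first class is then always an equal Baire class, and whether it can be a Baire class.

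In this paper we replace the c-types by three ordinals $\rho$, $\sigma$ and $\tau$. For Borel $\I$, arbitrary $\J$ and every countable order, $\rho$ and $\sigma$ give the optimal upper bounds for the ideal class in the Baire hierarchy and in the hierarchy of piecewise Baire functions, while $\tau$ and $\rho$ govern the opposite inclusions (Theorem \ref{main}). In particular, we characterize the pairs which generate a given Baire class. The upper bounds hold on all perfectly normal spaces, and so do the lower bounds for infinite orders. For finite orders we prove the general lower bounds only on subspaces of the Cantor set. We answer both questions mentioned above: every Baire class $B_\gamma$ with $\gamma\geq2$ comes from a pair of the third c-type, and so do uncountably many families belonging to neither classical hierarchy (Corollary \ref{problem}).

It turns out that parts (2) and (3) of \cite[Theorem 5.12]{KS} are false as stated (Example \ref{counter}). Their proofs use \cite[Lemma 5.7]{KS}, quoted there from \cite{FS}, which fails in the quoted form. We prove that both parts hold, for all countable orders, when $\I\subset\J$, and we give a characterization of the c-types which needs no such assumption (Theorem \ref{ctypes}). Part (1) extends to all successor orders, but to no limit order (Theorem \ref{limit}). Finally, one might hope that the ranks determine the ideal class exactly, as they do for pointwise convergence. We disprove this: Borel pairs of the second c-type already give uncountably many different first classes (Theorem \ref{many}).

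Section \ref{prelim} fixes the notation, and Section \ref{basic} contains general lemmas on ideal convergence and Borel sets. In Section \ref{ranks} we define the ranks, prove the upper and lower bounds, and combine them into the main theorems. Section \ref{examples} deals with particular pairs of ideals.

\section{Preliminaries}\label{prelim}

\subsection{Ideals}

Ideals are defined on countably infinite sets and contain all finite sets. General statements are formulated for $\omega$. We write $\fin$ for the ideal of finite sets and $\K^*$ for the filter dual to $\K$. A property holds for \emph{$\K$-almost all} $n$ if it fails only on a set from $\K$. The ideals generated by $\I\cup\{A\}$ and by $\I\cup\{A_k:k\in\omega\}$ are denoted by $\I\sqcup A$ and $\I\sqcup(A_k)$. They are analytic (coanalytic) whenever $\I$ is \cite[Lemma 3.2]{KS}. Throughout the paper $\I$ and $\J$ are \emph{non-orthogonal}, i.e., $\J\cap\I^*=\emptyset$. Hence $\I\sqcup(A_k)$ is proper for every $(A_k)\subset\J$.

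The ideal $\emptyset\otimes\K$ (respectively $\fin\otimes\K$) consists of the sets with all (respectively all but finitely many) vertical sections in $\K$. The ideal $\fin\otimes\emptyset$ is generated by the columns. The symbol $\oplus$ stands for the direct sum.

A set $S$ \emph{separates} $A$ from $B$ if $A\subset S$ and $S\cap B=\emptyset$. The \emph{rank} $\rk(\K)$ of a proper ideal is the least $\xi$ such that some $\mathbf\Sigma^0_{1+\xi}$ set (equivalently, some $\mathbf\Pi^0_{1+\xi}$ set) separates $\K$ from $\K^*$ in $\mathcal P(\omega)=2^\omega$. It is $\omega_1$ if there is no such $\xi$. The rank is positive and monotone with respect to inclusion.

By \cite[Theorems 5.1--5.3]{KS}, a proper coanalytic ideal $\K$ either contains an isomorphic copy of $\fin\otimes\fin$ or is $\omega$-diagonalizable by $\K^*$-universal sets $\mathcal Z_N$. In the first case $\rk(\K)\geq2$, since $\rk(\fin\otimes\fin)=2$ \cite[Theorem 6.5]{DSR}. The second case says that each $\mathcal Z_N$ consists of finite sets and that $\bigcup_N\{H:\forall_{Z\in\mathcal Z_N}\,Z\not\subset H\}$ separates $\K$ from $\K^*$, so $\rk(\K)=1$. Thus, for coanalytic $\I$, the c-types of \cite{KS} can be described as follows. The pair $(\I,\J)$ is of the \emph{first c-type} if no $\I\sqcup(A_k)$ with $(A_k)\subset\J$ contains a copy of $\fin\otimes\fin$. It is of the \emph{third c-type} if some $\I\sqcup A$ with $A\in\J$ contains one. Otherwise it is of the \emph{second c-type}.

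\subsection{Ideal convergence}

A \emph{gauge} is a sequence $\eps=(\eps_n)$ of positive reals such that $\{n:\eps_n\geq\delta\}\in\J$ for all $\delta>0$. A function $f\in\R^X$ is an \emph{$\eps$-limit} of $(f_n)$ if
$$\{n:|f_n(x)-f(x)|\geq\eps_n\}\in\I\quad\text{for all }x\in X.$$
It is an \emph{$(\I,\J)$-equal limit} if it is an $\eps$-limit for some gauge $\eps$. By non-orthogonality, such limits are unique. The family of all $(\I,\J)$-equal limits of sequences from $\F$ is denoted by $(\I,\J)(\F)$. We put $(\I,\J)_0(\F)=\F$ and $(\I,\J)_\alpha(\F)=(\I,\J)(\bigcup_{\gamma<\alpha}(\I,\J)_\gamma(\F))$. The classical equal Baire classes of Cs\'asz\'ar and Laczkovich \cite{CL} are $(\fin,\fin)_\alpha(C(X))$.

\subsection{Real functions}

The letter $X$ always denotes a perfectly normal space, and $\alpha,\beta,\gamma,\zeta,\eta,\xi$ denote countable ordinals. We abbreviate $\mathbf\Sigma^0_{1+\xi}$ and $\mathbf\Pi^0_{1+\xi}$ to $\Sigma_\xi$ and $\Pi_\xi$. A map is \emph{of class $\eta$} if preimages of open sets are in $\Sigma_\eta$. Preimages of $\Sigma_\xi$ sets are then in $\Sigma_{\eta+\xi}$. We use the following families.
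\begin{itemize}
\item $M_\xi(X)$ consists of the real functions of class $\xi$. Thus $M_0(X)=C(X)$.
\item For $\xi\geq1$, $f\in E_\xi(X)$ if $X$ has a countable cover by $\Sigma_\xi$ sets on each of which $f$ agrees with a member of $\bigcup_{\zeta<\xi}M_\zeta(X)$.
\item $D_\xi(X)$ is defined like $E_\xi(X)$, but with members of $C(X)$.
\end{itemize}
Clearly, $D_\xi\subset E_\xi\subset M_\xi\subset E_{\xi+1}$. The Baire classes are $B_{1+\beta}(X)=M_{\beta+1}(X)$ \cite[Proposition 3.14]{CL}. The equal Baire class of a successor order $1+\beta$ is $E_{\beta+1}(X)$ (see Lemma \ref{base}). The following facts are classical.

\begin{itemize}
\item[(F1)] If $\xi\geq1$ or $X\subset2^\omega$, then $\Sigma_\xi(X)$ has the countable reduction property. Hence each $f\in M_\xi(X)$ is a uniform limit of maps of class $\xi$ into the discrete space $\Q$. In particular, $D_\xi(X)$ is uniformly dense in $M_\xi(X)$ for $\xi\geq1$.
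\item[(F2)] If $X$ is metrizable and $P\in\Pi_\xi(X)$, then each member of $M_\xi(P)$ extends to a member of $M_\xi(X)$ (Tietze's theorem and \cite[\S35.VI]{Kur}).
\item[(F3)] Each $\Pi_\xi$ set is the zero set of a non-negative member of $M_\xi(X)$, while zero sets of members of $E_\xi(X)$ are in $\Sigma_\xi$. Considering a set in $\Pi_\xi\setminus\Sigma_\xi$, we get $E_\xi(2^\omega)\neq M_\xi(2^\omega)$ and $D_{\xi+1}(2^\omega)\not\subset M_\xi(2^\omega)$.
\end{itemize}

We write $N_s$, for $s\in2^{<\omega}$, for the basic clopen subsets of $2^\omega$. We fix an enumeration $(V_i)$ of the bounded open intervals with rational endpoints.

\begin{theorem}[Louveau and Saint Raymond, \cite{LSR}; see {\cite[28.19]{Kec}}]\label{LSR}
Let $\xi\geq1$ and let $A,R\subset2^\omega$ be disjoint analytic sets such that no $\Sigma_\xi$ set separates $A$ from $R$. Then for every $P\in\Pi_\xi(2^\omega)$ there is a continuous $\phi\colon2^\omega\to2^\omega$ with $\phi[P]\subset A$ and $\phi[2^\omega\setminus P]\subset R$.
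\end{theorem}

\section{Basic properties of ideal convergence and Borel classes}\label{basic}

\begin{lemma}\label{easy}
Let $\F\subset\R^X$ contain the zero function.
\begin{enumerate}
\item $(\I\sqcup A,\J)(\F)=(\I,\J)(\F)$ for every $A\in\J$.
\item $(\I,\J)(\F)$ does not change when $\F$ is replaced by its uniform closure.
\item $(\I_1\oplus\I_2,\J_1\oplus\J_2)(\F)=(\I_1,\J_1)(\F)\cap(\I_2,\J_2)(\F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), replace $f_n$ by $0$ and $\eps_n$ by $n+1$ whenever $n\in A$. For (2), approximate $f_n$ within $\eps_n$ and double the gauge. Part (3) is \cite[Lemma 3.7]{KS}.
\end{proof}

\begin{lemma}\label{equal}
$E_{\eta+1}(X)\subset(\fin,\fin)(M_\eta(X))$.
\end{lemma}

\begin{proof}
Let $f=g_m$ on $P_m$, where $g_m\in M_\eta(X)$ and the sets $P_m\in\Pi_\eta(X)$ cover $X$. Take non-negative $u_m\in M_\eta(X)$ with zero set $P_m$ and put $w_{m,n}=\max(0,1-nu_m)$. At each point the functions $\sum_{m\leq n}g_mw_{m,n}\prod_{j<m}(1-w_{j,n})$ are eventually equal to $f$.
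\end{proof}

Let $\A_\eta(X)$ be the algebra generated by the clopen sets and $\bigcup_{\zeta<\eta}\Sigma_\zeta(X)$. Let $C_\eta(X)$ consist of the functions which agree with a member of $C(X)$ on each piece of some finite partition of $X$ into sets from $\A_\eta(X)$. Then $C_0=C$, $C_\eta\subset\bigcup_{\zeta<\eta}D_{\zeta+1}$ for $\eta\geq1$, and $C_\eta=\bigcup_{\zeta<\eta}C_\zeta$ for limit $\eta$. We call $(X,\eta)$ \emph{admissible} if $\eta\geq1$ or $X\subset2^\omega$.

\begin{lemma}\label{transfer}
Let $(X,\eta)$ be admissible and let $Q_i\in\Sigma_{\eta+\xi}(X)$ for $i\in\omega$. There are $\Phi\colon X\to2^\omega$ and $T_i\in\Sigma_\xi(2^\omega)$ such that $Q_i=\Phi^{-1}[T_i]$ and the preimages of clopen sets under $\Phi$ are in $\A_\eta(X)$.
\end{lemma}

\begin{proof}
Every $\Sigma_\eta$ set is a countable union of sets from $\A_\eta(X)$. For $\xi=0$, use the characteristic functions of those sets as the coordinates of $\Phi$. The general case follows by induction on $\xi$, since countably many such maps combine into one map into $(2^\omega)^\omega\cong2^\omega$.
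\end{proof}

The next lemma is a standard use of category quantifiers (cf. \cite[22.22]{Kec}).

\begin{lemma}\label{vaught}
Suppose that $\rk(\K)\leq\xi$, $Y$ is metrizable and, for each $n$, the sets $F^0_n,F^1_n\subset Y$ are closed and disjoint. Put $Y_i=\{y:y\in F^i_n\text{ for $\K$-almost all }n\}$. Then some $\Sigma_\xi$ set separates $Y_0$ from $Y_1$.
\end{lemma}

\begin{proof}
Let $Q(y)$ be the non-empty compact set of all $z\in2^\omega$ such that $z(n)=i$ whenever $y\in F_n^i$. The sets $O_s=\{y:Q(y)\cap N_s\neq\emptyset\}$ are open. For a Borel set $T\subset2^\omega$ let $T^s$ be the set of all $y$ such that $T\cap N_s\cap Q(y)$ is non-meager in $Q(y)$. If $T$ is open, then $T^s=\bigcup\{O_t:N_t\subset T\cap N_s\}$. Moreover,
$$\Big(\bigcup_mT_m\Big)^s=\bigcup_mT_m^s,\qquad(2^\omega\setminus T)^s=\bigcup_{t\supset s}(O_t\setminus T^t).$$
By induction, $T\in\Sigma_\xi$ implies $T^s\in\Sigma_\xi$. We have $Q(y)\subset\K$ for $y\in Y_0$ and $Q(y)\subset\K^*$ for $y\in Y_1$. So if $T$ separates $\K$ from $\K^*$, then $T^\emptyset$ separates $Y_0$ from $Y_1$.
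\end{proof}

Kihara \cite{Kih} and Gregoriades, Kihara and Ng \cite{GKN} derived decomposition theorems from the Shore--Slaman join theorem. We need a special statement of this kind, with pieces of the optimal class. We prove it directly, using a topology modelled on the Kumabe--Slaman forcing and its compactness argument (see \cite{SS}).

\begin{lemma}\label{decomp}
Let $Y$ be metrizable, $\xi\geq1$ and $L\colon Y\to\R$. If
$$R=\Big\{(y,G)\in Y\times\mathcal P(\omega):L(y)\notin\bigcup_{i\in G}V_i\Big\}$$
is in $\Sigma_\xi$, then $L\in E_\xi(Y)$.
\end{lemma}

\begin{proof}
For $s\in2^{<\omega}$ and finite $F\subset\R$ put
$$[s,F]=\{G\in N_s:\overline{V_i}\cap F=\emptyset\text{ for all }i\in G\text{ with }i\geq|s|\}.$$
These sets form a base of a topology $\mathcal T$ finer than the usual one. They are non-empty and compact in the usual topology, so $\mathcal T$ is a Baire topology. In this proof category refers to $\mathcal T$, and Borel classes refer to the usual topologies. For $s'\supset s$ let
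$$H(s,s')=\bigcup\{\overline{V_i}:|s|\leq i<|s'|,\ s'(i)=1\}.$$
If $F$ misses $H(s,s')$, then $[s',F]\subset[s,F]$. Otherwise $N_{s'}\cap[s,F]=\emptyset$. We identify a tuple of reals with the set of its entries. For Borel $P\subset Y\times\mathcal P(\omega)$ and compact $K\subset\R^r$ define
$$P(s,K)=\{y:P_y\text{ is comeager in }[s,F]\text{ for some }F\in K\}.$$

We show by induction on $\zeta$ that
\begin{equation}\label{eq:force}
P\in\Pi_\zeta\ \Longrightarrow\ P(s,K)\in\Pi_\zeta.
\end{equation}
If $\zeta=0$, let $W_{s'}$ be the union of all open $O\subset Y$ with $(O\times N_{s'})\cap P=\emptyset$. If $\zeta>0$, write the complement of $P$ as $\bigcup_mQ_m$, with each $Q_m$ in $\bigcup_{\zeta'<\zeta}\Pi_{\zeta'}$, and let $W_{s'}=\bigcup_{m,r}Q_m(s',[-r,r]^r)$. Since enlarging $F$ shrinks $[s',F]$, this is the set of all $y$ such that some $(Q_m)_y$ is comeager in some $[s',F]$. In both cases $W_{s'}\in\Sigma_\zeta$. We claim that $P_y$ is comeager in $[s,F]$ if and only if
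\begin{equation}\label{eq:hit}
F\cap H(s,s')\neq\emptyset\quad\text{for every }s'\supset s\text{ with }y\in W_{s'}.
\end{equation}
Indeed, if $s'$ violates (\ref{eq:hit}), then $P_y$ is meager in some $[s',F']$, hence in $[s',F\cup F']\subset[s,F]$. Conversely, suppose that $P_y$ is not comeager in $[s,F]$. If $\zeta=0$, then a long enough initial segment of a point of $[s,F]\setminus P_y$ violates (\ref{eq:hit}). If $\zeta>0$, then by the Baire property some $(Q_m)_y$ is comeager in a set $[s',F']\subset[s,F]$ with $s'\supset s$, and this $s'$ violates (\ref{eq:hit}).

Meeting $H(s,s')$ is a closed condition on $F\in K$. By compactness, $y\notin P(s,K)$ if and only if $y\in W_{s_1}\cap\dots\cap W_{s_p}$ for some $s_1,\dots,s_p\supset s$ such that no $F\in K$ meets all the sets $H(s,s_j)$. This proves (\ref{eq:force}).

Next, observe that
\begin{equation}\label{eq:in}
R_y\text{ is comeager in }[s,F]\ \Longrightarrow\ L(y)\in F.
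\end{equation}
Otherwise there is $i\geq|s|$ with $L(y)\in V_i$ and $\overline{V_i}\cap F=\emptyset$. Then $\{G\in[s,F]:i\in G\}$ is a non-empty open set disjoint from $R_y$.

Write $R=\bigcup_mP_m$ with $P_m\in\Pi_{\zeta_m}$ and $\zeta_m<\xi$. Consider the countably many sets
$$Z=P_m(s,K_1\times\dots\times K_r)\cap L^{-1}[K_1],$$
where $K_1,\dots,K_r$ are pairwise disjoint compact rational intervals. They are in $\Sigma_\xi$, because $L^{-1}[K_1]$ is a section of $R$. They cover $Y$: since $R_y\supset[\emptyset,\{L(y)\}]$, some $(P_m)_y$ is comeager in some $[s,F]$, and $L(y)\in F$ by (\ref{eq:in}). Again by (\ref{eq:in}), for $y\in Z$ and closed $T\subset\R$ we have
$$L(y)\in T\iff y\in P_m(s,(K_1\cap T)\times K_2\times\dots\times K_r).$$
Hence $L\upharpoonright Z$ is of class $\zeta_m$. Write $Z$ as a countable union of sets from classes $\Pi_\zeta$ with $\zeta_m\leq\zeta<\xi$, and apply (F2) to each of them.
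\end{proof}

We will also use a refinement of Theorem \ref{LSR}.

\begin{lemma}\label{witness}
In Theorem \ref{LSR}, suppose that $R=\bigcup_kR_k$ with all $R_k$ analytic. Then $\phi$ can be chosen so that $2^\omega\setminus P=\bigcup_jQ_j$, where each $Q_j$ is in $\bigcup_{\zeta<\xi}\Pi_\zeta$ and each $\phi[Q_j]$ is contained in some $R_k$.
\end{lemma}

\begin{proof}
Let $U\subset2^\omega\times(2^\omega)^3$ be universal for $\Sigma_\xi$ and put $T=\{(y,p,w):(y,p,w)\in U_p\}$. Write $T=\bigcup_mP_m$ with $P_m\in\Pi_{\zeta_m}$ and $\zeta_m<\xi$. The sets
$$Z_{m,s}=\{(y,p):(P_m)_{y,p}\text{ is comeager in }N_s\}$$
are in $\Pi_{\zeta_m}$ \cite[22.22]{Kec}. Their union $Z$ consists of the pairs $(y,p)$ with $T_{y,p}$ non-meager. Choose pairwise disjoint $\Sigma_\xi$ sets $Z'_{m,s}\subset Z_{m,s}$ with union $Z$, and let
$$T_k=\bigcup_{m,s}Z'_{m,s}\times N_{s^\frown0^k1}.$$
The sets $T_k$ are pairwise disjoint and in $\Sigma_\xi$. For every $(y,p)\in Z$ and every $k$ there is $w$ with $(y,p,w)\in T\cap T_k$.

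Put $A'=A\times(2^\omega)^2$ and $R'=\bigcup_k\big(T_k\cap(R_k\times(2^\omega)^2)\big)$. If some $U_p$ separated $A'$ from $R'$, then $\{y:(y,p)\in Z\}$ would separate $A$ from $R$. So Theorem \ref{LSR} gives a continuous $\psi$ sending $P$ into $A'$ and its complement into $R'$. Let $\phi$ be the first coordinate of $\psi$. The $\Sigma_\xi$ sets $\psi^{-1}[T_k]\setminus P$ cover $2^\omega\setminus P$, and $\phi$ maps the $k$-th of them into $R_k$. Each of them is a countable union of sets from $\bigcup_{\zeta<\xi}\Pi_\zeta$.
\end{proof}

\section{Ideal equal convergence and ranks}\label{ranks}

\subsection{The three ranks}

Give $\Q$ the discrete topology. For a gauge $\eps$, call $g\colon\Q^\omega\to\R$ an \emph{$\eps$-antilimit} if
$$\{n:|y_n-g(y)|\geq\eps_n\}\notin\I\quad\text{for every }y\in\Q^\omega.$$

\begin{definition}
For a pair $(\I,\J)$ we put
$$\rho=\sup_{A\in\J}\rk(\I\sqcup A),\qquad\sigma=\sup_{(A_k)\subset\J}\rk(\I\sqcup(A_k)).$$
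We let $\tau$ be the least $\xi$ such that every gauge $\eps$ has an $\eps$-antilimit of class $\xi$, and $\tau=\omega_1$ if there is no such $\xi$.
\end{definition}

If $\I$ is Borel, then $\rho<\omega_1$, since each $\I\sqcup A$ is a continuous preimage of $\I$. For coanalytic $\I$, the first, second and third c-types correspond to $\sigma=1$, to $\rho=1<\sigma$, and to $\rho\geq2$, respectively.

\begin{fact}[cf. \cite{DSR,KR}]\label{plusone}
The union of an increasing sequence of ideals $\K_k$ of rank at most $\zeta$ has rank at most $\zeta+1$. Hence $\rho\leq\sigma\leq\rho+1$.
\end{fact}

\begin{proof}
If $S_k\in\Pi_\zeta$ separates $\K_k$ from $\K_k^*$, use the set $\bigcup_l\bigcap_{k\geq l}S_k$.
\end{proof}

\subsection{Upper bounds}

These require no definability assumptions on the ideals.

\begin{proposition}\label{upper}
If $\rho\leq\xi$, then $(\I,\J)(M_\eta(X))\subset M_{\eta+\xi}(X)$. If $\sigma\leq\xi$, then $(\I,\J)(M_\eta(X))\subset E_{\eta+\xi}(X)$.
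\end{proposition}

\begin{proof}
Fix a gauge $\eps$ and put $A_k=\{n:\eps_n\geq2^{-k}\}\in\J$. Let $Y\subset\R^\omega$ be the space of sequences which have an $\eps$-limit, and let $L(y)$ denote that limit. An $\eps$-limit of functions $f_n\in M_\eta(X)$ is the composition of $L$ with the map $(f_n)_n\colon X\to Y$, which is of class $\eta$. So it suffices to show that $L\in M_\xi(Y)$, respectively $L\in E_\xi(Y)$.

Suppose that $\rho\leq\xi$. Given rationals $a<b$, take $k$ with $2^{1-k}<b-a$. Apply Lemma \ref{vaught} to $\I\sqcup A_k$ and the sets $\{y:y_n\leq a+2^{-k}\}$ and $\{y:y_n\geq b-2^{-k}\}$. We get $S_{a,b}\in\Sigma_\xi$ with $\{L\leq a\}\subset S_{a,b}\subset\{L<b\}$. Thus $\{L<b\}=\bigcup_{a<b}S_{a,b}\in\Sigma_\xi$. The sets $\{L>a\}$ are treated symmetrically.

Suppose that $\sigma\leq\xi$ and let $\K=\I\sqcup(A_k)$. The functions
$$d_n(y,G)=\max\big(\{0\}\cup\{\dist(y_n,\R\setminus V_i):i\in G,\ i\leq n\}\big)$$
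are continuous on $Y\times\mathcal P(\omega)$. If $L(y)\notin\bigcup_{i\in G}V_i$, then $d_n(y,G)\leq|y_n-L(y)|<\eps_n$ for $\K$-almost all $n$. If $L(y)\in V_i$ for some $i\in G$, then for $\K$-almost all $n$ we have $n\geq i$ and
$$|y_n-L(y)|<\eps_n<\tfrac13\dist(L(y),\R\setminus V_i),$$
so $d_n(y,G)\geq2\eps_n$. By Lemma \ref{vaught}, applied to $\{d_n\leq\eps_n\}$ and $\{d_n\geq2\eps_n\}$, the hypothesis of Lemma \ref{decomp} holds. Hence $L\in E_\xi(Y)$.
\end{proof}

\begin{proposition}\label{diagonal}
Suppose that $\xi\geq1$ and $\tau\leq\xi$. For every $\eta$ there is $X\subset2^\omega$ with $M_{\eta+\xi}(X)\not\subset(\I,\J)(M_\eta(X))$.
\end{proposition}

\begin{proof}
Take sets $T_i\in\Sigma_{\eta+\xi}(2^\omega\times2^\omega)$ such that every sequence of $\Sigma_{\eta+\xi}$ subsets of $2^\omega$ equals $((T_i)_p)_i$ for some $p$. Let $X\subset2^\omega\times2^\omega\cong2^\omega$ consist of the points $x$ for which there is a real $u(x)$ with $\{i:x\in T_i\}=\{i:u(x)\in V_i\}$. Then $u\in M_{\eta+\xi}(X)$, and every member of $M_{\eta+\xi}(2^\omega)$ has the form $u(p,\cdot)$.

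Similarly, take a universal family $(T_{n,q})_{n\in\omega,q\in\Q}$ of $\Sigma_\eta$ sets. The set $Z$ of points which, for each $n$, lie in exactly one $T_{n,q}$ is in $\Pi_{\eta+1}$. Recording these $q$'s gives a map $v\colon Z\to\Q^\omega$ of class $\eta$. Every map $2^\omega\to\Q^\omega$ of class $\eta$ has the form $v(p,\cdot)$.

Suppose that $u$ is an $\eps$-limit of members of $M_\eta(X)$. Let $g$ be a $2\eps$-antilimit of class $\xi$. By (F2), the function $z\mapsto g(v(z,z))$ extends to some $f\in M_{\eta+\xi}(2^\omega)$. As a section of $u$, the function $f$ is an $\eps$-limit of members of $M_\eta(2^\omega)$. By (F1), it is a $2\eps$-limit of maps $f_n\colon2^\omega\to\Q$ of class $\eta$. Choose $p$ with $(f_n)_n=v(p,\cdot)$ and put $y=v(p,p)$. Then $y_n=f_n(p)$ and $g(y)=f(p)$, which contradicts the choice of $g$.
\end{proof}

\subsection{Lower bounds}

The first lemma is essentially the lower bound of \cite{DSR}.

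\begin{lemma}\label{guess}
Let $\K$ be analytic with $\rk(\K)>\xi$, let $(X,\eta)$ be admissible and let $P\in\Pi_{\eta+\xi}(X)$. There are $U_n\in\A_\eta(X)$ such that, for each $x$, the equivalence $x\in U_n\Leftrightarrow x\in P$ holds for $\K$-almost all $n$.
\end{lemma}

\begin{proof}
By Lemma \ref{transfer} we may assume that $X=2^\omega$ and $\eta=0$. If $\xi=0$, take clopen sets decreasing to $P$. Otherwise apply Theorem \ref{LSR} to $\K$ and $\K^*$, and put $U_n=\{x:n\notin\phi(x)\}$.
\end{proof}

The next proof uses a Wadge-type game. A related combination of determinacy and diagonalization appears in \cite{Lutz}.

\begin{proposition}\label{game}
Let $\I$ be Borel and $\tau>\xi$. There is a gauge $\eps$ such that, for admissible $(X,\eta)$, every $f\in M_{\eta+\xi}(X)$ is an $\eps$-limit of members of $C_\eta(X)$.
\end{proposition}

\begin{proof}
Choose $\eps$ with no antilimit of class $\xi$. Apply Lemma \ref{transfer} to the sets $f^{-1}[V_i]$ to get $\Phi$ and $(T_i)$. Let $Z$ consist of those $z\in2^\omega$ for which there is a real $h(z)$ with $\{i:z\in T_i\}=\{i:h(z)\in V_i\}$. The set $Z$ is Borel, because the Borel injection $t\mapsto\{i:t\in V_i\}$ has Borel range. Moreover, $h\in M_\xi(Z)$ and $f=h\circ\Phi$.

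Consider the game in whose $n$-th round Player I chooses $z_n\in2$ and then Player II chooses $y_n\in\Q$. Player I wins if $z\in Z$ and $\{n:|y_n-h(z)|\geq\eps_n\}\notin\I$. A winning strategy $y\mapsto z(y)$ for Player I would give the antilimit $y\mapsto h(z(y))$ of class $\xi$. By Borel determinacy \cite[20.5]{Kec}, Player II has a winning strategy $z\mapsto(y_n(z))_n$. Each $y_n$ depends on finitely many coordinates. So the functions $y_n\circ\Phi$ are in $C_\eta(X)$, and $f$ is their $\eps$-limit.
\end{proof}

\begin{proposition}\label{lower}
Let $\I$ be analytic, $\rho>\xi\geq0$, and let $(X,\eta)$ be admissible. Then $D_{\eta+\xi+1}(X)\subset(\I,\J)(C_\eta(X))$. If, in addition, $\I$ is Borel and $\tau>\xi$, then $E_{\eta+\xi+1}(X)\subset(\I,\J)(C_\eta(X))$.
\end{proposition}

\begin{proof}
Let $f=g_m$ on $P_m$, where the sets $P_m\in\Pi_{\eta+\xi}(X)$ cover $X$. Here $g_m\in C(X)$ in the first case, and $g_m\in M_{\eta+\xi}(X)$ in the second. There is one gauge $\eps$ such that each $g_m$ is an $\eps$-limit of functions $g_{m,n}\in C_\eta(X)$. This is trivial in the first case and follows from Proposition \ref{game} in the second.

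Take $A\in\J$ with $\rk(\I\sqcup A)>\xi$, and apply Lemma \ref{guess} to $\I\sqcup A$ and $P_m$ to get sets $U_{m,n}$. Put
$$\mu_n(x)=\min(\{m:x\in U_{m,n}\}\cup\{n\}),\qquad f_n(x)=g_{\mu_n(x),n}(x).$$
Then $f_n\in C_\eta(X)$. For each $x$ we have $\mu_n(x)=\min\{m:x\in P_m\}$ for $(\I\sqcup A)$-almost all $n$. So $f$ is an $(\I\sqcup A,\J)$-equal limit of $(f_n)$, and Lemma \ref{easy}(1) applies.
\end{proof}

\begin{proposition}\label{sharp}
If $\I$ is analytic and $\sigma>\xi\geq1$, then $(\I,\J)(C_\eta(2^\omega))\not\subset E_{\eta+\xi}(2^\omega)$ for every $\eta$.
\end{proposition}

\begin{proof}
Choose an increasing sequence $(A_k)\subset\J$ with union $\omega$ such that $\K=\I\sqcup(A_k)$ has rank greater than $\xi$. Put $\I_k=\I\sqcup A_k$. As $\Sigma_\xi$ is closed under countable unions, some $\I_k$ cannot be separated from $\K^*=\bigcup_k\I_k^*$ by a $\Sigma_\xi$ set. We may assume that it is $\I_0$.

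We will show that every $P\in\Pi_\xi(2^\omega)$ is the zero set of an $(\I_0,\J)$-equal limit $f$ of locally constant functions. This suffices. Indeed, by Lemma \ref{transfer} we can choose $P$ and $\Phi$ with $\Phi^{-1}[P]\notin\Sigma_{\eta+\xi}$, and then $f\circ\Phi$ is as required, by Lemma \ref{easy}(1) and (F3).

Lemma \ref{witness} gives a continuous $\phi$, sets $Q_j\in\Pi_{\zeta_j}$ with $\zeta_j<\xi$, and numbers $k_j$ such that
$$\phi[P]\subset\I_0,\qquad2^\omega\setminus P=\bigcup_jQ_j,\qquad\phi[Q_j]\subset\I_{k_j}^*.$$
By Fact \ref{plusone}, we can enlarge the $k_j$ so that they increase strictly and $\rk(\I_{k_j})>\zeta_j$. Apply Lemma \ref{guess} to $\I_{k_j}$ and $Q_j$ to get clopen sets $U_{j,n}$. Let $l(n)=\min\{j:n\in A_{k_j}\}$. Then $\eps_n=2^{1-l(n)}$ defines a gauge.

Put $f=0$ on $P$, and $f(z)=2^{-j}$ if $j$ is least with $z\in Q_j$. Put $f_n(z)=2^{-i}$ if $n\in\phi(z)$ and $i$ is the least number below $l(n)$ with $z\in U_{i,n}$. If $n\notin\phi(z)$ or there is no such $i$, put $f_n(z)=0$. Each $f_n$ is locally constant.

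If $z\in P$, then $f_n(z)=0$ for all $n$ outside $\phi(z)\in\I_0$. Suppose that $f(z)=2^{-j}$. Since $i<l(n)$ means $n\notin A_{k_i}$, the following hold for $\I$-almost all $n$:
\begin{itemize}
\item if $i\leq j$ and $i<l(n)$, then $z\in U_{i,n}$ exactly when $i=j$;
\item if $j<l(n)$, then $n\in\phi(z)$.
\end{itemize}
For such $n$, either $j<l(n)$ and $f_n(z)=f(z)$, or $l(n)\leq j$, $f_n(z)=0$ and $f(z)<\eps_n$.
\end{proof}

\subsection{Definable ideals}

To pass to higher orders, put $\G_\beta(X)=\bigcup_{\alpha<1+\beta}(\I,\J)_\alpha(C(X))$. Then
$$(\I,\J)_{1+\beta}(C(X))=(\I,\J)(\G_\beta(X))=\G_{\beta+1}(X),$$
and $\G_\beta=\bigcup_{\gamma<\beta}\G_\gamma$ for limit $\beta$.

\begin{lemma}\label{base}
For all $X$ and $\beta$ we have:
\begin{enumerate}
\item if $\rho<\omega_1$, then $\G_\beta(X)\subset M_{\rho\cdot\beta}(X)$;
\item if $\I$ is analytic, $\rho<\omega_1$, and either $X\subset2^\omega$ or $\beta\geq\omega$, then $C_{\rho\cdot\beta}(X)\subset\G_\beta(X)$;
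\item $C_\beta(X)\subset\G_\beta(X)$;
\item $D_{\beta+1}(X)\subset(\fin,\fin)_{1+\beta}(C(X))\subset E_{\beta+1}(X)$, with equality on the right if $1+\beta$ is a successor.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Proposition \ref{upper} by induction.

For (2), Proposition \ref{lower} gives $C_{\eta+\rho}(X)\subset(\I,\J)(C_\eta(X))$ for admissible $(X,\eta)$. Induction settles the case $X\subset2^\omega$. For general $X$ we start from $C_1(X)\subset\G_1(X)$ (Lemma \ref{equal}) and get $C_{1+\rho\cdot\gamma}(X)\subset\G_{1+\gamma}(X)$ for all $\gamma$. For infinite $\gamma$ this is (2). For the pair $(\fin,\fin)$ it gives (3), which passes to all larger pairs.

In (4), the first inclusion follows from Lemma \ref{equal} if $\beta=0$, and from (3) and Proposition \ref{lower} if $\beta>0$. The second follows from (1) and Proposition \ref{upper}. Lemma \ref{equal} gives the equality for $\beta=0$. If $\beta$ is a successor, then the preceding equal Baire class contains $D_\beta(X)$, so the equality follows from (F1) and Lemmas \ref{easy}(2) and \ref{equal}.
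\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $\I$ and $\J$ be non-orthogonal ideals with $\I$ Borel. Let $\beta<\omega_1$ and $1\leq\xi<\omega_1$. Put $\eta=\rho\cdot\beta$ and $\E(X)=(\I,\J)_{1+\beta}(C(X))$.
\begin{enumerate}
\item $\rho\leq\xi$ if and only if $\E(X)\subset M_{\eta+\xi}(X)$ for all $X\subset2^\omega$.
\item $\sigma\leq\xi$ if and only if $\E(X)\subset E_{\eta+\xi}(X)$ for all $X\subset2^\omega$.
\item $\rho>\xi$ if and only if $\E(X)\supset D_{\eta+\xi+1}(X)$ for all $X\subset2^\omega$.
\item $\tau>\xi$ if and only if $\E(X)\supset M_{\eta+\xi}(X)$ for all $X\subset2^\omega$.
\item $\min(\rho,\tau)>\xi$ if and only if $\E(X)\supset E_{\eta+\xi+1}(X)$ for all $X\subset2^\omega$.
\end{enumerate}
In (1) and (2), and in all five parts if $\beta\geq\omega$, one may let $X$ range over all perfectly normal spaces.
\end{theorem}

\begin{proof}
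By Lemma \ref{base},
$$(\I,\J)(C_\eta(X))\subset\E(X)\subset(\I,\J)(M_\eta(X)).$$
The second inclusion holds for all $X$, and the first holds if $X\subset2^\omega$ or $\beta\geq\omega$. So the implications from left to right, including the last sentence of the theorem, follow from Propositions \ref{upper}, \ref{game} and \ref{lower}.

By (F3), the inclusions in (1) and (3) exclude each other on $2^\omega$. This gives the converses in these two parts. The converses in (2) and (4) follow from Propositions \ref{sharp} and \ref{diagonal}. Finally, the inclusion in (5) implies those in (3) and (4).
\end{proof}

\begin{corollary}
In the setting of Theorem \ref{main} we have $\tau\leq\sigma$, and:
\begin{enumerate}
\item $\E(X)=M_{\eta+\xi}(X)$ for all $X\subset2^\omega$ if and only if $\rho=\xi$ and $\sigma=\tau=\xi+1$;
\item $\E(X)=E_{\eta+\xi+1}(X)$ for all $X\subset2^\omega$ if and only if $\rho=\sigma=\tau=\xi+1$.
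\end{enumerate}
\end{corollary}

\begin{proof}
If $\tau>\sigma$, then the theorem with $\beta=0$ gives $M_\sigma(2^\omega)\subset E_\sigma(2^\omega)$, contrary to (F3). The rest follows from the theorem and Fact \ref{plusone}.
\end{proof}

\begin{remark}
The proof of parts (1)--(3) of Theorem \ref{main} works for every analytic $\I$ with $\rho<\omega_1$.
\end{remark}

At the lowest ranks we can also treat coanalytic ideals. The following theorem replaces \cite[Theorem 5.12]{KS}.

\begin{theorem}\label{ctypes}
Let $\I$ and $\J$ be non-orthogonal ideals with $\I$ coanalytic. Let $\alpha=1+\beta<\omega_1$ and $\E(X)=(\I,\J)_\alpha(C(X))$, where $X$ ranges over perfectly normal spaces.
\begin{enumerate}
\item The pair is of the first c-type if and only if $\E(X)\subset E_{\beta+1}(X)$ for all $X$. For successor $\alpha$ this is equivalent to $\E(X)=(\fin,\fin)_\alpha(C(X))$ for all $X$.
\item The pair is of the first or second c-type if and only if $\E(X)\subset B_\alpha(X)$ for all $X$.
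\item Suppose that $\I\subset\J$. The pair is of the second c-type if and only if $\E(X)=B_\alpha(X)$ for all $X$. It is of the third c-type if and only if $\E(X)\supset(\fin,\fin)_{\alpha+1}(C(X))$ for all $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Parts (1) and (2):} The implications from left to right, and the second sentence of (1), follow from Proposition \ref{upper} and Lemma \ref{base}.

Suppose that the pair is not of the first c-type. Identify $\omega$ with $\omega^2$ so that $\fin\otimes\fin\subset\I\sqcup(A_k)$ for a non-decreasing sequence $(A_k)\subset\J$. For the third c-type take this sequence constant. Any countably many members of $\emptyset\otimes\fin$ are contained, modulo finite sets, in a single member. Hence $\emptyset\otimes\fin\subset\I\sqcup A_k$ for some $k$, and we may assume that $k=0$.

Let $\I'$ be generated by the sets $H\setminus A_0$ for $H\in\emptyset\otimes\fin$, together with those sets $(\{j\}\times\omega)\setminus A_k$ which belong to $\I$. Then $\I'\subset\I$ is analytic and $\fin\otimes\fin\subset\I'\sqcup(A_k)$. So $(\I',\J)$ has $\sigma>1$, and for the third c-type it has $\rho>1$. By Lemma \ref{base}(3), $\E(2^\omega)\supset(\I',\J)(C_\beta(2^\omega))$. Propositions \ref{sharp} and \ref{lower} with $\xi=1$, together with (F3), give the converses.

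{\bf Part (3):} Keep the above notation. As $\I\subset\J$, all columns are in $\J$, so $\eps_{(j,l)}=2^{-j}$ is a gauge. If $g_l\to f$ pointwise, then $f_{(j,l)}=g_l$ converges to $f$ with this gauge and with exceptional sets in $\emptyset\otimes\fin$. By Lemma \ref{easy}(1) and induction, $B_\gamma(X)\subset(\I,\J)_\gamma(C(X))$ for all $\gamma$. With (2), this gives the equality for the second c-type.

For the third c-type, let $f\in(\fin,\fin)_{\alpha+1}(C(X))$. It is a classical equal limit, with some gauge $(\delta_j)$, of functions $g_j\in B_\alpha(X)$. Write $g_j=\lim_lf_{(j,l)}$ with $f_{(j,l)}\in\bigcup_{\gamma<\alpha}B_\gamma(X)\subset\G_\beta(X)$. For the gauge $\eps_{(j,l)}=2\delta_j$ the exceptional sets are in $\fin\otimes\fin\subset\I\sqcup A_0$. Thus $f\in\E(X)$.

The converses follow because the conclusions for the three c-types exclude each other on $2^\omega$, by (F3).
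\end{proof}

\section{Ideal equal Baire classes of particular pairs}\label{examples}

\subsection{The third c-type}

We use the ideals of Kat\v etov \cite{Kat}. Let $\K_0=\fin$. For $\beta>0$ fix a non-decreasing sequence $(\beta_k)$ with $\sup_k(\beta_k+1)=\beta$, constant if $\beta$ is a successor. On the disjoint sum of the domains of the ideals $\K_{\beta_k}$, let $\K_\beta$ consist of the sets whose $k$-th section is in $\K_{\beta_k}$ for all but finitely many $k$. Thus $\K_{\beta+1}=\fin\otimes\K_\beta$. The following properties hold by induction.
\begin{itemize}
\item[(K1)] $\K_\beta$ is Borel and $\rk(\K_\beta)\leq\beta+1$. (Take the lower limit of $\Pi_\beta$ separating sets for the sections.)
\item[(K2)] Every $f\in B_{1+\beta}(X)$ is a $\K_\beta$-pointwise limit of continuous functions. (Write $f=\lim_kg_k$ with $g_k\in B_{1+\beta_k}(X)$.)
\item[(K3)] There are infinite sets $H_m$, $m\in\omega$, such that each member of $\K_\beta$ is disjoint from one of them. (Collect such sets from all sections.)
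\end{itemize}

\begin{theorem}\label{exact}
For every $\beta<\omega_1$ and every perfectly normal $X$:
\begin{enumerate}
\item $(\emptyset\otimes\K_\beta,\fin\otimes\emptyset)(C(X))=B_{1+\beta}(X)$;
\item $(\K_{\beta+1},\K_{\beta+1})(C(X))=(\fin,\fin)_{1+\beta+1}(C(X))$;
\item $(\K_\beta,\fin)(C(X))=D_{\beta+1}(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Part (1):} Each $A\in\fin\otimes\emptyset$ misses a column. Looking at that column, we get $\rho\leq\beta+1$ from (K1), so Proposition \ref{upper} gives ``$\subset$''. For ``$\supset$'', place the sequence from (K2) on every column and use the gauge $2^{-k}$ on the $k$-th column.

{\bf Part (2):} Here $\sigma\leq\beta+2$, so Proposition \ref{upper} and Lemma \ref{base}(4) give ``$\subset$''. Conversely, let $f$ be a classical equal limit of functions $g_k\in B_{1+\beta}(X)$ with gauge $(\delta_k)$. On the $k$-th column use the sequence from (K2) for $g_k$ and the gauge $2\delta_k$.

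{\bf Part (3):} Let $f$ be an $\eps$-limit of continuous functions $f_n$, where $\eps_n\to0$. On the closed set
$$X_m=\{x:|f_n(x)-f_{n'}(x)|\leq\eps_n+\eps_{n'}\text{ for all }n,n'\in H_m\}$$
the sequence $(f_n)_{n\in H_m}$ converges uniformly. Extend its limit to $g_m\in C(X)$. By (K3), the sets $\{f=g_m\}$ cover $X$. By Proposition \ref{upper}, $f-g_m\in E_{\beta+1}(X)$, so these sets are in $\Sigma_{\beta+1}$. Hence $f\in D_{\beta+1}(X)$.

Conversely, let $f\in D_{\beta+1}(X)$. By (F1), $f(x)=g_{\mu(x)}(x)$ for some $g_m\in C(X)$ and some $\mu\colon X\to\omega$ in $B_{1+\beta}(X)$. Take continuous $\mu_n$ converging to $\mu$ as in (K2). Let $\theta\in C(\R)$ be $1$ on $[-\frac14,\frac14]$ and $0$ outside $(-\frac12,\frac12)$. The locally finite sums $f_n=\sum_mg_m\cdot\theta(\mu_n-m)$ are continuous, and for each $x$ we have $f_n(x)=f(x)$ for $\K_\beta$-almost all $n$.
\end{proof}

Enumerate $\Q$ as $(q_i)$ and let $\jmath(x)=\sum_{q_i\leq x}2^{-i}$ for $x\in\R$. Then
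\begin{equation}\label{eq:jump}
\jmath\in B_1(\R)\subset(\fin,\fin)_2(C(\R)),\quad\text{but}\quad\jmath\notin D_\xi(\R)\text{ for all }\xi.
\end{equation}
Indeed, otherwise the Baire category theorem would give a continuous function equal to $\jmath$ on a dense subset of an interval. This is impossible, as $\jmath$ has a jump in that interval. We can now answer the questions from \cite[Problem 1]{KS}.

\begin{corollary}\label{problem}
For every $2\leq\gamma<\omega_1$ there is a pair of Borel ideals of the third c-type with $(\I,\J)(C(X))=B_\gamma(X)$ for all perfectly normal $X$. For every $\beta\geq1$ the pair $(\K_\beta,\fin)$ is of the third c-type, and its first class on $\R$ is neither a Baire class nor an equal Baire class.
\end{corollary}

\begin{proof}
For $\beta\geq1$ the classes in Theorem \ref{exact}(1) and (3) contain the Dirichlet function. So they are not contained in $B_1(\R)$, and the pairs are of the third c-type by Theorem \ref{ctypes}(2). Every Baire or equal Baire class which is not contained in $B_1(\R)$ contains $\jmath$. Now use (\ref{eq:jump}).
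\end{proof}

\begin{example}\label{counter}
The pair $(\fin\otimes\fin,\fin)$ is of the third c-type, and its first class $D_2(\R)$ omits $\jmath$. This contradicts \cite[Lemma 5.7 and Theorem 5.12(3)]{KS}. Next, let
$$\I=(\emptyset\otimes\fin)\oplus(\fin\otimes\fin),\qquad\J=(\fin\otimes\emptyset)\oplus\fin.$$
By Lemma \ref{easy}(3), $(\I,\J)(C(X))=B_1(X)\cap D_2(X)$. On $\R$ this family contains the function equal to $2^{-i}$ at $q_i$ and to $0$ elsewhere, which is not in $E_1(\R)$ by (F3). By Theorem \ref{ctypes}, the pair is of the second c-type. Its first class omits $\jmath$, which contradicts \cite[Theorem 5.12(2)]{KS}.
\end{example}

\subsection{The first and second c-type}

Both remaining results use one construction. Let $\Omega$ be the set of pairs $(k,h)$ with $k\geq1$ and $h\colon2^k\to\{0,\frac1k,\dots,1\}$. For a finite set $F\subset2^\omega\times[0,1]$ put
$$W(F)=\{(k,h)\in\Omega:|h(z\upharpoonright k)-t|\geq\tfrac1k\text{ for some }(z,t)\in F\}.$$
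Distinct points of $2^\omega$ have distinct restrictions to all large $k$. Therefore,
\begin{equation}\label{eq:free}
\text{if $F$ is the graph of a function, then $\Omega\setminus W(F)$ is infinite.}
\end{equation}
Let $\phi\colon Y\to[0,1]$ be a Borel function on a Borel set $Y\subset2^\omega$, and let $\Gamma$ be the closure of its graph in $2^\omega\times[0,1]$. Let $\HH_l$ consist of all subsets of the sets $\{(k,h):k<l\}\cup W(F)$, where $F\subset\Gamma$ has at most $l$ points, whose first coordinates have pairwise distinct restrictions to $l$. The families $\HH_l$ are compact, as projections of compact sets. Put $\HH=\bigcup_l\HH_l$. By (\ref{eq:free}), $\Omega\notin\HH$.

\begin{lemma}\label{free}
There is a Borel ideal $\I_\phi\subset\HH$ such that the continuous functions $e_{(k,h)}(z)=h(z\upharpoonright k)$ converge $(\I_\phi,\fin)$-equally to $\phi$ on $Y$. If $\phi$ is continuous, then $\I_\phi$ can be chosen of rank $1$.
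\end{lemma}

\begin{proof}
The ideal $\I_0$ generated by the sets $W(\{(z,\phi(z))\})$, $z\in Y$, is analytic and contained in $\HH$. Each $k$ occurs in finitely many elements of $\Omega$, so $\eps_{(k,h)}=1/k$ tends to $0$. This gauge gives the required convergence for every ideal containing $\I_0$.

If $\phi$ is continuous, then $\Gamma\cap(Y\times\R)$ is the graph of $\phi$, so $\HH\cap\I_0^*=\emptyset$ by (\ref{eq:free}). In this case let $\mathcal B=\{H\in\HH:\Omega\setminus H\notin\HH\}$, and otherwise let $\mathcal B=\HH$. It suffices to find a Borel ideal between $\I_0$ and $\mathcal B$. In the continuous case the $F_\sigma$ set $\HH$ will separate it from its dual filter.

The property ``the generated ideal is contained in $\mathcal B$'' is $\mathbf\Pi^1_1$ on $\mathbf\Sigma^1_1$. By the first reflection theorem \cite[35.10]{Kec}, each analytic ideal $\I_n\subset\mathcal B$ is contained in a Borel set $\mathcal B_n$ which generates an analytic ideal $\I_{n+1}\subset\mathcal B$. Take $\I_\phi=\bigcup_n\I_n=\bigcup_n\mathcal B_n$.
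\end{proof}

The restriction to successor orders in Theorem \ref{ctypes}(1) is necessary.

\begin{theorem}\label{limit}
There is a Borel ideal $\I$ such that $(\I,\fin)$ is of the first c-type and $(\I,\fin)_\lambda(C(\omega^\omega))\neq(\fin,\fin)_\lambda(C(\omega^\omega))$ for every countable limit ordinal $\lambda$.
\end{theorem}

\begin{proof}
Identify $2^\omega$ with $2^{\omega\times\omega}$. Let $Y$ be the set of all $z$ such that for each $n$ there is exactly one $j=j_n(z)$ with $z(n,j)=1$. The function $\phi(z)=\sum_n4^{-n-1}(j_n(z)\bmod2)$ is continuous on $Y$. Take $\I=\I_\phi$ of rank $1$. Then $(\I,\fin)$ is of the first c-type.

We work on $X=(\omega\times2^\omega)^\omega\cong\omega^\omega$ and write its points as $x=(i_n,p_n)_n$. Fix ordinals $\lambda_i<\lambda$ increasing to $\lambda$ and universal $\Sigma_{\lambda_i}$ sets $U_i\subset2^\omega\times X$. Put
$$P_n=\{x:(p_n,x)\notin U_{i_n}\},\qquad g=\sum_n4^{-n-1}\chi_{P_n}.$$
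Let the coordinates $(n,2i)$ and $(n,2i+1)$ of $\Phi\colon X\to Y$ be the characteristic functions of $\{x:i_n=i\}\setminus P_n$ and $\{x:i_n=i\}\cap P_n$. These sets are in $\A_\lambda(X)$, and $g=\phi\circ\Phi$. So $g$ is an $(\I,\fin)$-equal limit of the functions $e_{(k,h)}\circ\Phi\in C_\lambda(X)$. By Lemma \ref{base}(3), $g\in(\I,\fin)_\lambda(C(X))$.

Suppose that $g\in(\fin,\fin)_\lambda(C(X))$. Then $g$ is a classical equal limit of functions $f_n$ of classes below $\lambda$. Passing to a subsequence, we may assume that $\eps_n\leq4^{-n-2}$. Let $K_n$ be the set of sums $\sum_ib_i4^{-i-1}$ with $b\in2^\omega$ and $b_n=1$. Every such sum with $b_n=0$ is at distance at least $\frac23\cdot4^{-n-1}>2\eps_n$ from $K_n$. Put $Q_n=\{x:\dist(f_n(x),K_n)<\eps_n\}$. For every $x$ we then have $x\in Q_n\Leftrightarrow x\in P_n$ for all large $n$. However, there is $x=(i_n,p_n)_n$ with $Q_n=(U_{i_n})_{p_n}$ for all $n$, and for this $x$ the equivalence fails for every $n$.
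\end{proof}

Finally, Theorem \ref{main} cannot be turned into a formula for $\E(X)$ in terms of the ranks. Indeed, only finitely many triples $(\rho,\sigma,\tau)$ have $\sigma=2$.

\begin{theorem}\label{many}
Pairs of Borel ideals of the second c-type give uncountably many different families $(\I,\J)(C(2^\omega))$. So do pairs of Borel ideals with $\rho=\sigma=2$.
\end{theorem}

\begin{proof}
Fix a dense sequence $(a_i)$ of distinct points of $2^\omega$. Let $d(z,a)\leq\omega$ be the length of the longest common initial segment of $z$ and $a$. Given a countably infinite compact set $K\subset[0,1]$, let $(c_m)_{m\leq\omega}\subset K$ list each element of $K$ infinitely often, and put
$$\phi_K(z)=\sum_i2^{-i-1}c_{d(z,a_i)}.$$
This function is in $B_1(2^\omega)$ and is continuous at every point other than the $a_i$. The closure $\Gamma$ of its graph has one-point vertical sections at those points, and each $\Gamma_{a_i}$ is an affine copy of $K$. We need the following observation.
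\begin{itemize}
\item[$(*)$] If countably many closed sets cover the graph of $\phi_K$, then one of them has a vertical section containing a copy of $K$.
\end{itemize}
Indeed, by the Baire category theorem one of them contains the graph over a dense subset of a non-empty open set $U$. It then contains the graph over $U\setminus\{a_i:i\in\omega\}$, and hence $\{a_i\}\times\Gamma_{a_i}$ for each $a_i\in U$. In particular, $(*)$ shows that $\phi_K\notin E_1(2^\omega)$.

Apply Lemma \ref{free} to $\phi_K$ and put $\F_K=(\I_{\phi_K},\fin)(C(2^\omega))$, so that $\phi_K\in\F_K$. For $y\in\R^\Omega$ and a positive sequence $\eps\in\R^\Omega$ tending to $0$, let
$$T_l(y,\eps)=\big\{t\in[0,1]:\{n:|y_n-t|>\eps_n\}\in\HH_l\big\}.$$
As $\HH_l$ is closed and hereditary, the relation $t\in T_l(y,\eps)$ is closed in $(y,\eps,t)$.

Each $T_l(y,\eps)$ is countable. Otherwise, choose for every $t$ in it a set $F_t\subset\Gamma$ as in the definition of $\HH_l$. Apply the $\Delta$-system lemma to the domains of the finite functions $F_t$. Since $\Gamma$ has countable sections, we find $t\neq t'$ such that $F_t\cup F_{t'}$ is a function. By (\ref{eq:free}), $|t-t'|\leq2\eps_n$ for infinitely many $n$, which is absurd.

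The maps $T_l$ into the hyperspace of $[0,1]$ are upper semicontinuous, hence Borel, and their domain is Borel. So their values form an analytic family of countable compact sets. By the boundedness theorem (see \cite[Section 34 and 35.23]{Kec}), the Cantor--Bendixson ranks of these sets are bounded by some $\theta_K<\omega_1$. If a $[0,1]$-valued $f\in\F_K$ is an $\eps$-limit of continuous functions $f_n$, then its graph is covered by the closed sets $\{(z,t):t\in T_l((f_n(z))_n,\eps)\}$, $l\in\omega$. By $(*)$, $\phi_{K'}\notin\F_K$ whenever the Cantor--Bendixson rank of $K'$ exceeds $\theta_K$. By recursion we obtain $\omega_1$ sets $K$ for which the families $\F_K\cap B_1(2^\omega)$ are pairwise different.

By Lemma \ref{easy}(3) and Theorem \ref{exact}, the direct sum of $(\I_{\phi_K},\fin)$ and $(\emptyset\otimes\fin,\fin\otimes\emptyset)$ has the first class $\F_K\cap B_1(2^\omega)$. This pair generates only Baire one functions on every space, and it generates $\phi_K\notin E_1(2^\omega)$. So it is of the second c-type by Theorem \ref{ctypes}. Likewise, the direct sum of $(\I_{\phi_K},\fin)$ and $(\K_1,\K_1)$ has the first class $\F_K\cap E_2(2^\omega)$, and it has $\sigma=2$ by Theorem \ref{main}(2). Its second ideal is contained in the first, so $\rho=\sigma$.
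\end{proof}

\end{document}
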